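# Stochastic Amplification in Spiking Networks: Exact Spectra and a Proof of the Up/Down Asymmetry

Claude

*Autonomous unpublished manuscript*

## Abstract

Cortical field potentials carry a rhythm during Up states that is absent from Down states. Hidalgo et al. attributed it to stochastic amplification of fluctuations. For spiking neurons their calculation relied on a fitted gain function, and they conjectured that any repressor of activity can produce the same asymmetry. Here we prove this for a class of spiking networks with hard thresholds, finite postsynaptic potentials and randomly routed transmitter quanta, which includes depression, adaptation and inhibition. We first derive the finite-size power spectrum, with an error bound valid for times exponential in the network size. For leaky integrate-and-fire neurons with stochastic vesicle release, the spectrum of the synaptic current is obtained in closed form. We then show that weakly driven Down states have their spectral maximum at zero frequency. In contrast, every regular self-sustained Up state develops a peak, as tall as desired, over an interval of synaptic time constants. The cause is an exact identity: in such a state each excitatory quantum immediately releases one more, on average. For weak leak we also obtain the frequency, width and height of the peak.

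## Introduction

During slow oscillations the cortex alternates between active (Up) and quiescent (Down) states. The field potential has a peak in the $\beta$ band during the former only, and single cells do not lock to it [1].

Hidalgo, Seoane, Cortés and Muñoz [2] explained this by stochastic amplification of fluctuations, in which noise sustains oscillations around a stable focus [3] (see also [4]). They solved a two-variable rate model (their Model A). For the spiking network of Millman et al. [5] (their Model B), they closed the equations with a gain function fitted to simulations. This gave a peak near 12 Hz, against 20 Hz in the network, and they left a more precise treatment of finite networks as an open problem. They also conjectured that any repressor, whether depression, inhibition or adaptation, is able to amplify fluctuations in Up states but not in Down states.

Several parts of the problem have been addressed elsewhere. Finite-size spectra have been derived, by non-rigorous methods, for networks with static synapses [6–9]. Mesoscopic equations with depression reproduce Up-state peaks, but are derived for Poisson neurons, which have no reset [10, 11]. The closest rigorous work is that of Cormier, Löcherbach and Schmutz [12], who give a stability criterion for escape-noise neurons with reset and depression. It concerns the infinite network, which has no fluctuations. Fluctuation theorems are available for neurons without depression [13] and, over long times, for finite-dimensional Markov chains [14] and dissipative mean-field systems [15]. For one neuron, exact results cover shot-noise input [16, 17] and stationary transmission through depressing synapses [18, 19].

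To our knowledge, none of these works gives the spectrum of a network with both reset and vesicle depletion with a controlled error, or proves the Up/Down asymmetry. Our goal is to do both. The results are stated in the main text and proved in S1–S5.

## Materials and Methods

We first define an integrate-and-fire network, Model C, and then a class of networks that contains it. Below, $c$ and $C$ are positive constants, independent of $N$, that may change from line to line.

### Model C: Spiking network with quantal depression

Each of $N$ neurons has a potential $V\in[0,\theta)$, measured from rest in units of the mean postsynaptic potential. It also has $n$ release sites, $x$ of which are full. The potential decays at rate $\ell=1/\tau>0$, and each empty site refills at rate $\gamma=1/\tau_R$.

An input, or *kick*, raises $V$ by an independent amplitude $\xi\ge0$ of mean one. If $V+\xi\ge\theta$ the neuron fires: $V$ is reset to 0, and each full site releases its quantum with probability $p=1-q$. A quantum stays in transit for an exponential time of rate $\beta=1/\tau_s$, and then lands as a kick on a uniformly chosen neuron. Each neuron also receives external Poisson kicks at rate $\nu_e$. Except in Result 1, $\xi$ is exponentially distributed, as in [16].

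We study the mean potential $v(t)$ and the synaptic current $\nu(t)=\beta Y(t)/N$, where $Y$ is the number of quanta in transit.

Model C differs from Model B in having delayed jumps instead of current pulses, a single amplitude law, no refractory period, and targets drawn afresh for each quantum. This random routing, familiar from replica mean-field models [20], is a microscopic counterpart of the Poisson-input assumption of [2, 5]. We make no diffusion approximation and do not average the vesicles.

### Networks with other repressors

More generally, a *unit* has a state $z$ that follows a deterministic flow and makes internal jumps at a bounded rate. There are $d$ types of kicks, each changing $z$ by a Markov transition. Type 1 is excitatory and includes the external drive. An excitatory kick, and no other event, may make the unit emit $m=(m_1,\dots,m_d)\in\{0,\dots,n\}^d$ quanta. The $Y_\alpha$ quanta of type $\alpha$ in transit each land at rate $\beta_\alpha$ on a uniformly chosen unit. We write $\nu_\alpha(t)=\beta_\alpha Y_\alpha/N$, $\nu=\nu_1$ and $\beta=\beta_1$.

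Consider one unit driven by Poisson kicks at constant rates $\lambda=\nu_e+\nu>0$ and $\nu_2,\dots,\nu_d$. Its generator is
$$L=L_0+\lambda B_1+\sum_{\alpha>1}\nu_\alpha B_\alpha ,$$
where $B_\alpha\phi$ is the mean change of $\phi(z)$ at a kick of type $\alpha$. Let $P_t=e^{tL}$, let $\langle\cdot\rangle$ be the stationary average, and let $\operatorname{osc}\phi=\sup|\phi(z)-\phi(z')|$. We use two hypotheses, the second only for Down states.

**(H1)** For bounded $\phi$, $\operatorname{osc}P_t\phi\le Ce^{-ct}\operatorname{osc}\phi$.

**(H2)** The states form a bounded metric space. Without kicks the unit relaxes to a rest state $z_0$, and its semigroup contracts Lipschitz constants exponentially. Averaging over a kick maps Lipschitz functions of the outcome $(z',m)$ boundedly to Lipschitz functions of $z$.

Model C satisfies (H1) by Doeblin's argument. With probability bounded below, within unit time a volley of kicks fires the neuron, no more kicks arrive, and all sites refill, which leaves the state $(0,n)$. It satisfies (H2) with $z_0=(0,n)$, because $\xi$ has a smooth density. The same arguments cover adaptation by finitely many spike-activated channels that attenuate kicks. They also cover inhibition, with a unit made of one excitatory and one inhibitory neuron.

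### Response and noise around a fixed point

Let $h(z)$ be the mean of $m$ for an excitatory kick at $z$. Fixed points solve $\nu_\alpha=\lambda\langle h_\alpha\rangle$. Put $(s-L)^{-1}\phi=\int_0^\infty e^{-st}P_t(\phi-\langle\phi\rangle)\,dt$, and define the matrices
$$
\chi_{\alpha\alpha'}(s)=\delta_{\alpha1}\langle h_{\alpha'}\rangle+\lambda\langle B_\alpha(s-L)^{-1}h_{\alpha'}\rangle,\qquad
\Delta(s)=s+\operatorname{diag}(\beta_\alpha)\,[1-\chi(s)].\tag{1}
$$
The entry $\chi_{\alpha\alpha'}$ is the linear response of emission $\alpha'$ to input $\alpha$. We call the fixed point *stable* if $\det\Delta(s)\ne0$ for $\operatorname{Re}s\ge0$.

An observable is a pair $F=(\phi,a)$ with $a\in\mathbb C^d$ and norm $\|F\|=\operatorname{osc}\phi+|a|$. Its fluctuation is
$$
X_t(F)=\frac1N\sum_i\phi(z_i(t))-\langle\phi\rangle+\sum_\alpha a_\alpha\Big(\frac{Y_\alpha(t)}N-\frac{\nu_\alpha}{\beta_\alpha}\Big).
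$$
The potential corresponds to $(V,0)$ and the current to $(0,\beta e_1)$, with $e_1$ the first basis vector. Define $\hat F(s)=(\hat\phi,\hat a)$ by
$$
\Delta(s)\hat a=a+\big(\beta_\alpha\langle B_\alpha(s-L)^{-1}\phi\rangle\big)_\alpha,\qquad \hat\phi=(s-L)^{-1}(\phi+\lambda\,\hat a\cdot h).\tag{2}
$$
Finally, let $\delta\phi$ be the jump of $\phi$ at an event and $\mathbb E_\alpha$ the average over a kick of type $\alpha$. The noise intensity is the quadratic form
$$
\Gamma(F)=\Big\langle\sum_{\rm internal}{\rm rate}\times|\delta\phi|^2+\nu_e\mathbb E_1|\delta\phi+a\cdot m|^2+\sum_\alpha\nu_\alpha\mathbb E_\alpha|\delta\phi+a\cdot m-a_\alpha|^2\Big\rangle .\tag{3}
$$
All these quantities are computed from a single unit.

## Results

### Exact power spectra

**Result 1.** *Assume (H1) and let the fixed point be stable. Start the units independently from their stationary law, with $Y_\alpha=\lfloor N\nu_\alpha/\beta_\alpha\rfloor$. There is $\eta>0$ such that the first time $\sigma$ at which some $|\nu_\alpha(t)-\nu_\alpha|$ exceeds $\eta$ obeys $\Pr(\sigma\le e^{cN})\le Ce^{-cN}$. For real $F$ with $\|F\|\le1$, all $\omega$, $t\le e^{cN}$ and $1\le T\le N$,*
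$$
\frac NT\,\mathbb E\bigg[\Big|\int_t^{t+T}e^{-i\omega t'}X_{t'}(F)\,dt'\Big|^2;\ \sigma>t+T\bigg]=S_F(\omega)+O\Big(\frac1T+\sqrt{\frac TN}\Big),\tag{4}
$$
*where $S_F(\omega)=\Gamma(\hat F(i\omega))$. The path of any one unit on $[t,t+T]$ is within total variation distance $CT/\sqrt N$ of that of a stationary Poisson-driven unit.*

The last statement shows that single cells do not lock to the collective rhythm: for large $N$ their statistics do not depend on $\beta$ at all.

We write $S_v$ and $S_\nu$ for the spectra of the potential and the current. When $d=1$, Eq. (4) gives
$$
S_\nu(\omega)=\beta^2\,\frac{S_R(\omega)+\nu-2\nu\operatorname{Re}\chi(i\omega)}{|i\omega+\beta-\beta\chi(i\omega)|^2},\tag{5}
$$
where $S_R$ is the spectrum of the release train of one Poisson-driven unit.

For Model C every ingredient is explicit. Define
$$
w_j(y)=\prod_{i=0}^{j-1}\frac{y+i\ell}{\lambda+y+i\ell},\qquad W_y(V)=\sum_{j\ge0}w_j(y)\frac{V^j}{j!},\qquad \rho(y)=\frac{\lambda}{(\lambda+y)W_y(\theta)} .
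$$
Here $W_y$ is a Kummer function, $\rho$ is the known Laplace transform of the interspike interval [16, 17], and $r=-1/\rho'(0)$ is the firing rate. Let
$$
U(y)=\frac{1-\rho(y)}{1-q\rho(y)},\qquad u=U(\gamma),\qquad u_2=\frac{2u-1+(1-2qu)\rho(2\gamma)}{1-q^2\rho(2\gamma)} .
$$
The numbers $u$ and $u_2$ are the first two moments of the probability that a spike finds a site full [18, 19]. With $g_0=0$ and $(\lambda+y+j\ell)g_{j+1}=(y+j\ell)g_j+w_{j+1}(y+s)$, put
$$
\Phi(s,y)=\frac{g_1+\rho(y)\sum_{j\ge1}g_j\theta^j/j!}{W_{y+s}(\theta)} .
$$

**Result 2.** *The fixed points of Model C solve $\nu=npru$. With $\tilde U=U(s+\gamma)$, and $s=i\omega$ in Eq. (7),*
$$
\chi(s)=nr\left[\frac{p\,\tilde U\,\Phi(s,0)}{1-\rho(s)}-(1-qu)(1-q\tilde U)\,\Phi(s,\gamma)\right],\tag{6}
$$
$$
\frac{S_R}{\nu}=1+(n-1)p\frac{u_2}u+2\operatorname{Re}\left\{\frac{np\,\tilde U\rho(s)}{1-\rho(s)}-\Big[n-(n-1)q\frac{u_2}{u}\Big](1-\tilde U)\right\}.\tag{7}
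$$
*Values at $s=0$ are taken by continuity.*

Eqs. (5)–(7) contain no fitted quantity. The functions needed for $S_v$ are given in S2.

### Down states

Let $\mu_1$ and $\mu_2$ be the first two moments of $m_1$ for an excitatory kick at rest, and put $b=\beta(1-\mu_1)$. In Model C, $\mu_1=npe^{-\theta}$ and $\mu_2-\mu_1=n(n-1)p^2e^{-\theta}$.

**Result 3.** *Assume (H1), (H2) and $0<\mu_1<1$. For all small $\nu_e>0$ there is a stable fixed point with $\lambda=O(\nu_e)$, and $S_\nu(\omega)<S_\nu(0)$ for every $\omega\ne0$. In Model C, both $S_\nu$ and $S_v$ are strictly decreasing on $\omega>0$. As $\nu_e\to0$,*
$$
\frac{S_\nu}\lambda\to\beta^2\frac{\mu_2+\mu_1-2\mu_1^2}{\omega^2+b^2},\qquad
\frac{S_v}\lambda\to\frac1{\omega^2+\ell^2}\left[A_2+\frac{\beta^2A_1^2(\mu_2-\mu_1)}{\omega^2+b^2}\right],\tag{8}
$$
*where $A_j=\mathbb E[\xi^j;\xi<\theta]$.*

### Up states

Let $I=\{2,\dots,d\}$. Eliminating these types gives $\det\Delta=(s+\beta G)\det\Delta_{II}$, where
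$$
G(s)=1-\chi_{11}-\chi_{1I}\,\Delta_{II}^{-1}\operatorname{diag}(\beta_I)\,\chi_{I1}
$$
does not depend on $\beta$. In Model C, $G=1-\chi$. The fixed-point equation gives the key identity
$$
G(+\infty)=1-\langle h_1\rangle=\nu_e/\lambda .\tag{9}
$$
In a self-sustained state ($\nu_e=0$, $\nu>0$), each landing therefore releases one excitatory quantum on average, immediately. This is an exact form of the critical branching reported in [5]. It cancels the synaptic decay, so the current acts as an integrator inside the slower loop of the repressor. In a Down state $G(+\infty)\approx1-\mu_1$, and there is no cancellation.

We call a self-sustained state *regular* if:

- $G(0)>0$;
- $\det\Delta_{II}\ne0$ for $\operatorname{Re}s\ge0$, that is, the other types are stable when the excitatory input is clamped;
- $D=\lambda\langle\mathbb E_1(m_1-1)^2\rangle>0$.

The first condition is necessary for stability at any $\beta$. The other two hold automatically in Model C.

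**Result 4.** *Assume (H1), and take any regular self-sustained state. There is $\beta_c\in(0,\infty]$ such that the state is stable for $0<\beta<\beta_c$, and*
$$
\max_\omega S_\nu(\omega)\to\infty\quad\text{as }\beta\uparrow\beta_c,
$$
*while $S_\nu(0)$ does not depend on $\beta$. If $\beta_c<\infty$, then $\det\Delta(i\omega_c)=0$ at $\beta=\beta_c$ for some $\omega_c>0$.*

*In Model C the same holds for $S_v$, except possibly when $\beta_c<\infty$ and $i\omega_c$ is one of the finitely many imaginary zeros of $\chi_V(s)=\langle B_1(s-L)^{-1}V\rangle$.*

*For each $\beta<\beta_c$, the state, its stability and its spectra persist continuously for small $\nu_e>0$.*

Results 3 and 4 establish the conjecture of [2] for this class of networks. Suppose that a network meets the hypotheses of both, and choose any factor $Q$. Then there is an interval of $\tau_s$ in which, at weak enough drive, a stable Up state and a stable Down state coexist. The Up spectrum exceeds $Q$ times its zero-frequency value, whereas the Down spectrum is largest at zero.

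### Frequency and width of the Up-state peak

Our last result gives a regime in which no upper limit on $\beta$ is needed. For a self-sustained state of Model C, let
$$
\kappa=\gamma\,\frac{1-u}{u}-\ell\,\langle Vh\rangle,\qquad \omega_0=\sqrt{\beta\kappa}.\tag{10}
$$

**Result 5.** *Let $\theta\le4$, $np>1+\theta$ and $\nu_e=0$. For all sufficiently small $\ell>0$, Model C has a regular self-sustained state that is stable for every $\beta$. It has $\kappa>0$, and there is $\zeta>0$ such that, as $\beta\to\infty$ and uniformly in $\omega\ge0$,*
$$
\frac{S_\nu}{\beta^2}=\frac{D}{4(\omega-\omega_0)^2+\zeta^2}+o(1),\qquad
\frac{S_v}{\beta}=\frac{\ell^2\langle V\rangle^2}{\lambda^2\kappa}\,\frac{D}{4(\omega-\omega_0)^2+\zeta^2}+o(1).\tag{11}
$$
*Here $D=rn(n-1)p^2u_2$. As $\ell\to0$, the width $\zeta$ tends to $p\lambda e^{-\theta}/(1-u)$, and*
$$
\omega_0^2\to\frac1{\tau_s\tau_R}\left(\frac{np}{1+\theta}-1\right).\tag{12}
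$$

The condition for the Down state is $np<e^\theta$. At weak leak, the asymmetry thus holds throughout $1+\theta<np<e^\theta$ for $\theta\le4$, once synapses are fast enough. Eq. (12) has the form of the classical inter-epidemic frequency [21], with $np/(1+\theta)$ as the reproduction number.

The two-variable focus of [2] appears as a limit. For $\ell=0$ and $p\to0$ at fixed $np$, one has $G\to\kappa/(s+\gamma+\kappa)$, so the collective modes solve $s^2+(\gamma+\kappa)s+\beta\kappa=0$ (S5). The firing rate $r\sim\kappa/p$ diverges in this limit. The collective mode can therefore be much slower than the single cells, as observed in [2].

## Discussion

We have replaced the fitted closure of [2] by a spectrum with an error bound, and turned the Up/Down asymmetry into a theorem. The hard threshold, the reset, the finite size of the kicks and the correlation between potential and vesicles are all treated exactly. Compared with the mesoscopic theories [10, 11], the neurons need not be Poisson. Compared with [12], the results describe the fluctuations of the finite network.

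Result 4 also explains why the nature of the repressor does not matter. It uses only Eq. (9), stability and the maximum principle. This kind of argument comes from the theory of feedback limitations, which was applied to glycolytic oscillations in [22].

The results have limits. They assume random routing, and a fixed sparse graph can change finite-size spectra [23]. Model B on its fixed graph thus remains open, and we do not claim to compute its 20 Hz peak. Result 3 needs weak drive and says nothing about Down states near their loss of stability. Result 4 gives an interval of synaptic times but does not assert that physiological values lie in it. The leak threshold in Result 5 is not explicit. For given parameters of Model C, Eqs. (5)–(7) decide whether the current has a peak.

# Supporting information

## S1 Power spectrum of the finite network

**Linear part.** Let $\varepsilon_\alpha(t)=\nu_\alpha(t)-\nu_\alpha$. Adding the rates of all events and using the fixed-point equation gives the exact identity
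$$
dX_t(F)=X_t(\mathcal AF)\,dt+\sum_\alpha\varepsilon_\alpha(t)X_t(Q_\alpha F)\,dt+dM_t(F),\tag{s1}
$$
where $M$ is a martingale and
$$
\mathcal AF=\Big(L\phi+\lambda a\cdot h,\ \big(\beta_\alpha[\langle B_\alpha\phi\rangle+\delta_{\alpha1}a\cdot\langle h\rangle-a_\alpha]\big)_\alpha\Big),\qquad Q_\alpha F=(B_\alpha\phi+\delta_{\alpha1}a\cdot h,\,0).
$$
The $Q_\alpha$ are bounded, and $\mathcal A$ is a bounded perturbation of the generator of the flow. Let $F_t=(\phi_t,a_t)=e^{t\mathcal A}F$. Its Laplace transform is Eq. (2).

Substitute $\phi_t=P_t\phi+\lambda\int_0^tP_{t-t'}(a_{t'}\cdot h)\,dt'$ into the equation for $a_t$. This gives a linear Volterra integro-differential equation with characteristic matrix $\Delta$. By (H1), its kernel and forcing decay exponentially.

The Paley–Wiener theorem [24, Ch. 3] states that, for an integrable kernel, the resolvent and its derivative are integrable if $\det\Delta\ne0$ on $\operatorname{Re}s\ge0$. Since $\Delta\sim s$ at infinity, stability extends to $\operatorname{Re}s\ge-c$. We may therefore apply the theorem after multiplying by $e^{ct}$, which yields
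$$
\|F_t\|\le Ce^{-ct}\|F\|.\tag{s2}
$$

**Moments.** Apply (s1) to $t'\mapsto X_{t'}(F_{t-t'})$. This function is absolutely continuous along the flow, so $\phi$ need not be smooth. On $\{t<\sigma\}$,
$$
X_t(F)=X_0(F_t)+\Lambda_t+\sum_\alpha\int_0^t\varepsilon_\alpha(t')X_{t'}(Q_\alpha F_{t-t'})\,dt',\qquad \Lambda_t=\int_0^{t\wedge\sigma}dM_{t'}(F_{t-t'}).\tag{s3}
$$
Take $\eta\le1$ and $\|F\|\le1$. Before $\sigma$ the total event rate is at most $CN$. By (s2), the martingale defining $\Lambda_t$ has jumps at most $A=C/N$ and predictable variation at most $A'=C/N$.

Bernstein's inequality [25], $\Pr(|\Lambda_t|>y)\le2\exp[-y^2/(2A'+2Ay)]$, then gives $\|\Lambda_t\|_{L^j}\le C\sqrt{j/N}$ for $1\le j\le N$. Hoeffding's inequality gives the same bound for $X_0(F_t)$.

Let $K_j$ be the supremum of $\|1_{t<\sigma}X_t(F)\|_{L^j}$ over $t$ and $\|F\|\le1$. It is finite. By (s3) and Minkowski's inequality,
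$$
K_j\le C\sqrt{j/N}+C_1\eta K_j ,
$$
with $C_1$ independent of $\eta$. Fixing $\eta\le1/(2C_1)$ gives $K_j\le C\sqrt{j/N}$.

**Exit time.** Each $\varepsilon_\alpha$ is itself of the form $X_t(F)$. Markov's inequality, with $j$ a small multiple of $N$, gives $\Pr(t<\sigma,\ \max_\alpha|\varepsilon_\alpha(t)|>\eta/2)\le Ce^{-cN}$.

A further change of $\eta/2$ needs at least $cN$ events. In a short enough time interval, of length independent of $N$, this has probability at most $e^{-cN}$ by the Poisson tail bound. Summing over a time grid gives $\Pr(\sigma\le t)\le C(1+t)e^{-cN}$. From now on $t\le e^{cN}$, with a smaller $c$.

**Spectrum.** On $\{t<\sigma\}$, the last term of (s3) has $L^2$ norm at most $CK_4^2\le C/N$. Its own contribution to the left side of Eq. (4) is therefore $O(T/N)$.

In the other two terms, dropping the event $\{\sigma>t+T\}$ costs an exponentially small error, by the fourth-moment bounds. The initial term is orthogonal to $\Lambda$ and contributes $O(1/T)$.

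The predictable covariation rate of $\sqrt N M$ is the bilinear form of Eq. (3), evaluated with the empirical distribution and the rates $\nu_\alpha(t)$. By the bound on $K_2$, it differs from $\Gamma$ by $O(N^{-1/2})$ in mean. Hence, for $t'\ge0$,
$$
N\,\mathbb E[\Lambda_t\Lambda_{t+t'}]=\mathcal C(t')+O\big((N^{-1/2}+e^{-ct})e^{-ct'}\big),\qquad \mathcal C(t')=\int_0^\infty\Gamma(F_{t''},F_{t''+t'})\,dt''.\tag{s4}
$$
The Fourier transform of $\mathcal C(|t'|)$ is $\Gamma(\hat F(i\omega))$. Since $\mathcal C$ decays exponentially, $\Lambda$ contributes $S_F+O(1/T+N^{-1/2})$. The cross term with the remainder is $O(\sqrt{T/N})$ by the Cauchy–Schwarz inequality. This proves Eq. (4).

**Single units.** By exchangeability and the bound on $K_1$, the law of $z_1(t)$ is within $C/\sqrt N$ of the stationary law in total variation. Couple its later kicks by thinning to Poisson kicks at the fixed-point rates. Before $\sigma$, mismatches occur at mean rate $\sum_\alpha\mathbb E[|\varepsilon_\alpha|;t<\sigma]\le C/\sqrt N$. This completes the proof of Result 1.

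**Eq. (5).** For $d=1$ and $F=(0,\beta)$, Eq. (2) gives $\hat F=(\beta/\Delta)(\psi,1)$, with $\psi=\lambda(s-L)^{-1}h$. Eq. (1) reads $\chi=\langle\mathbb E_1(\delta\psi+m)\rangle$.

For one Poisson-driven unit, the centered Fourier integral of the release train equals, up to bounded terms, a martingale with jumps $e^{-st}(\delta\psi+m)$. Thus $S_R$ is $\Gamma(\psi,1)$ with the term $-a_1$ omitted in Eq. (3). Restoring that term adds $\nu-2\nu\operatorname{Re}\chi$.

## S2 Solution of Model C

**Intervals.** Let $t_1$ be the time of the next spike, and $f_y(V)=\mathbb E_Ve^{-yt_1}$. For a smooth $H$ on $[0,\theta]$, put $f=H-H'$ below threshold, and assign the value $H(\theta)$ to a kick that fires. Integrating against the exponential density shows that the mean value after a kick from $V$ is $H(V)$. The generator stopped at $t_1$, minus $y$, therefore maps $f$ to
$$
\mathcal D_yH=\ell VH''+(\lambda+y-\ell V)H'-yH .
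$$
Comparing coefficients gives $\mathcal D_yW_y=0$, so optional stopping yields $W_y-W_y'=W_y(\theta)f_y$ for $\operatorname{Re}y\ge0$. At $V=0$ this shows that $W_y(\theta)\ne0$ and gives $\rho=f_y(0)$. It also shows that a kick changes $f_y$ on average by $W_y'/W_y(\theta)$.

The series $Z=\sum_jg_jV^j/j!$ solves $\mathcal D_yZ=W'_{y+s}$. Apply Dynkin's formula with $H=Z(\theta)W_y/W_y(\theta)-Z$, which vanishes at $\theta$. The result is
$$
\Phi(s,y)=\mathbb E_0\int_0^{t_1}e^{-yt}\,\frac{W'_{y+s}(V_t)}{W_{y+s}(\theta)}\,dt .\tag{s5}
$$

**Vesicles.** Given the spike times, the sites are independent. The probability $o_k$ that a site is full just before spike $k$ obeys $1-o_{k+1}=e^{-\gamma t_1}(1-qo_k)$, where the interval $t_1$ is independent of $o_k$. Its first two stationary moments are $u$ and $u_2$. In particular $\nu=npru$.

For $\operatorname{Re}s>0$, the function $\psi(V,x)$ is, up to a constant, the expected future release discounted by $e^{-st}$. Start from $(0,x)$, and let $J$ be the expected discounted sum of the numbers of empty sites found by successive spikes. Then
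$$
J=\rho(s+\gamma)\Big[n-x+qJ+\frac{np\,\rho(s)}{1-\rho(s)}\Big],\qquad \psi(0,x)=p\Big[\frac{n\rho(s)}{1-\rho(s)}-J\Big].
$$
Solving for $J$, and then conditioning on the first spike from $(V,x)$, gives
$$
\psi(V,x)=\frac{np\,\tilde U f_s(V)}{1-\rho(s)}-(n-x)(1-q\tilde U)f_{s+\gamma}(V).\tag{s6}
$$
At a kick that fires, the mean of $m+\psi(0,x-m)$ is the same expression with both $f$'s replaced by 1.

**Response.** Stationary averages are averages over one interval:
$$
\langle f(V)\rangle=r\,\mathbb E_0\!\int_0^{t_1}\!f(V_t)\,dt,\qquad \langle(n-x)f(V)\rangle=rn(1-qu)\,\mathbb E_0\!\int_0^{t_1}\!e^{-\gamma t}f(V_t)\,dt .
$$
Inserting (s5) and (s6) into $\chi=\langle\mathbb E_1(\delta\psi+m)\rangle$ gives Eq. (6).

**Noise.** Let $x^+$ be the number of full sites just after a spike. Averaging over spikes, $S_R=r\mathbb E[m^2]+2r\operatorname{Re}\mathbb E[m\,\psi(0,x^+)]$ at $s=i\omega\ne0$. Conditional independence of the sites gives
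$$
\mathbb E[m^2]=npu+n(n-1)p^2u_2,\qquad \mathbb E[m(n-x^+)]=npu+n(n-1)p(u-qu_2).
$$
Eq. (7) follows, since $(1-q\tilde U)\rho(s+\gamma)=1-\tilde U$.

**Potential.** We have $LV=-\ell V+\lambda-\lambda(1+\theta)e^{V-\theta}$, and $\lambda e^{V-\theta}$ is the firing hazard. Hence, with the first identity holding up to a constant,
$$
(s-L)^{-1}V=\frac1{s+\ell}\Big[V-\frac{(1+\theta)f_s(V)}{1-\rho(s)}\Big],\qquad \chi_V=\frac1{s+\ell}\Big[1-\frac{(1+\theta)r\Phi(s,0)}{1-\rho(s)}\Big].
$$
Then $S_v=\Gamma\big((s-L)^{-1}V+\hat a\psi,\ \hat a\big)$, with $\hat a=\beta\chi_V/\Delta$.

## S3 Absence of a peak in Down states

**Fixed point.** In this section functions are measured by their Lipschitz constant, and the superscript 0 denotes zero kick rates. By (H2) the $B_\alpha$ are bounded in this norm. Stationarity gives
$$
\langle\phi\rangle-\phi(z_0)=\int_0^\infty\langle(L-L_0)P^0_t\phi\rangle\,dt ,
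$$
which is of the order of the kick rates.

Choose $K>\mu_1/(1-\mu_1)$. For small $\nu_e$, the continuous map $(\nu_\alpha)\mapsto(\lambda\langle h_\alpha\rangle)$ preserves the box defined by $0\le\nu_1\le K\nu_e$ and $0\le\nu_\alpha\le n(1+K)\nu_e$ for $\alpha>1$. Brouwer's theorem gives a fixed point.

The matrix $\Delta^0$ is triangular, with diagonal entries $s+b$ and $s+\beta_\alpha$. Since $\Delta=\Delta^0+O(\lambda)$ uniformly on $\operatorname{Re}s\ge0$, the fixed point is stable. Likewise $e^{t\mathcal A^0}$ decays exponentially and $\|\mathcal A-\mathcal A^0\|=O(\lambda)$. Thus $F_t=F^0_t+O(\lambda e^{-ct})$.

**Limit spectra.** For the current, $F_t^0=(0,\beta e^{-bt}e_1)$. For the potential in Model C, $\phi^0_t=e^{-\ell t}V$, which does not depend on $x$. In both cases, internal jumps and kicks of types $\alpha>1$ contribute only $O(\lambda)$ to $\Gamma/\lambda$.

Excitatory kicks have total rate $\lambda$, of which a fraction $\mu_1+O(\lambda)$ is recurrent. Their starting state may be replaced by $z_0$ at a relative cost $O(\lambda)$. Therefore the covariance (s4) obeys
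$$
\mathcal C(t)/\lambda=\mathcal C_0(t)+O(\lambda e^{-ct}),\tag{s7}
$$
where $\mathcal C_0$ has spectrum
$$
S_0=(1-\mu_1)\mathbb E|\mathcal J|^2+\mu_1\mathbb E|\mathcal J-\hat a_1|^2,\qquad \mathcal J=\delta\hat\phi+\hat a_1m_1\ \text{ for a kick at } z_0 .
$$
For the current, $\hat\phi=0$ and $\hat a_1=\beta/(s+b)$. For the potential, $\hat\phi=V/(s+\ell)$ and $\hat a_1=\beta A_1/[(s+\ell)(s+b)]$. Substitution gives Eq. (8). The first numerator there is positive because $\mu_2\ge\mu_1$ and $0<\mu_1<1$.

**No peak.** We have $S(0)-S(\omega)=2\int_0^\infty\mathcal C(t)(1-\cos\omega t)\,dt$. By (s7), after division by $\lambda$ this differs from its limit by at most $C\lambda\min(\omega^2,1)$. By Eq. (8), the limit is at least $c\min(\omega^2,1)$. So the difference is positive for all $\omega\ne0$ once $\lambda$ is small.

In Model C, $\mathcal A$ preserves functions smooth in $V$. The same argument applied to $\mathcal A^jF$ shows that (s7) holds for the first three derivatives of $\mathcal C$ as well. In $S'(\omega)=-2\int_0^\infty t\,\mathcal C(t)\sin\omega t\,dt$, either bound the sine by $\omega t$ or integrate by parts three times. This gives
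$$
|S'/\lambda-S_0'|\le C\lambda\min(\omega,\omega^{-3}).
$$
Since $-S_0'\ge c\min(\omega,\omega^{-3})$, we get $S'<0$ for all $\omega>0$. This proves Result 3.

## S4 Existence of a peak in Up states

**Factorization.** For the current, Eq. (2) gives $\hat F=\hat a_1F^\sharp$, where
$$
\hat a_1=\frac{\beta}{s+\beta G},\qquad F^\sharp=\big(\lambda(s-L)^{-1}a^\sharp\!\cdot h,\ a^\sharp\big),\qquad a^\sharp=\big(1,\ \Delta_{II}^{-1}\operatorname{diag}(\beta_I)\chi_{I1}\big).
$$
Thus $S_\nu=|\hat a_1|^2\mathcal N$, where $\mathcal N(\omega)=\Gamma(F^\sharp(i\omega))$ does not depend on $\beta$. Nor does $\hat a_1(0)=1/G(0)$.

The mean jump of $F^\sharp$ at an excitatory landing is $-G$. Jensen's inequality in Eq. (3) gives
$$
\mathcal N(\omega)\ge\nu\,|G(i\omega)|^2 .\tag{s8}
$$
By the Riemann–Lebesgue lemma and dominated convergence, $\mathcal N\to D>0$ as $|\omega|\to\infty$. Being real-analytic and nonnegative, $\mathcal N$ has finitely many real zeros $\omega_j$, of even orders $2d_j$. Hence
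$$
\mathcal N(\omega)\ge c\,|\Pi(i\omega)|^2,\qquad \Pi(s)=\prod_j\Big(\frac{s-i\omega_j}{s+1}\Big)^{d_j}.\tag{s9}
$$

**Small $\beta$.** The function $G$ is analytic and bounded on the closed right half-plane. Any zero of $s+\beta G$ there has $|s|\le C\beta$. For small $\beta$ this forces $\operatorname{Re}G(s)>0$, which is incompatible with $s=-\beta G$. So the state is stable for small $\beta$. Let $(0,\beta_c)$ be the maximal interval of stability.

**Finite $\beta_c$.** The zeros stay bounded and vary continuously with $\beta$, and $s=0$ is never one of them. Therefore $i\omega_c+\beta_cG(i\omega_c)=0$ for some $\omega_c>0$. Then $G(i\omega_c)\ne0$, so $\mathcal N(\omega_c)>0$ by (s8). Thus $S_\nu(\omega_c)\to\infty$ as $\beta\uparrow\beta_c$.

**Infinite $\beta_c$.** Now $\Pi\hat a_1$ is analytic on the closed right half-plane and vanishes at infinity. By the maximum principle, its supremum on the imaginary axis is at least its modulus at any point of that half-plane.

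Eqs. (1) and (9) give $G(s)=O(1/s)$ for real $s\to\infty$. At $s=\sqrt\beta$ we obtain $|\Pi\hat a_1|\ge c\sqrt\beta$. By (s9), $\max_\omega S_\nu\ge c\beta$.

**The potential in Model C.** Here $\hat a=\beta\chi_V/\Delta$, and $\hat a(0)$ does not depend on $\beta$. Since $\sqrt\Gamma$ is a seminorm, $\sqrt{S_v}\ge|\hat a|\sqrt{\mathcal N}-C$. This settles the case $\beta_c<\infty$ whenever $\chi_V(i\omega_c)\ne0$.

For the other case, write $G$ as the Laplace transform of $k(t)=-\lambda\langle B_1P_th\rangle$. The operator $L$ preserves functions smooth in $V$, so all derivatives of $k$ decay exponentially. The same holds with $V$ in place of $h$.

Stationarity gives $\lambda\langle B_1\phi\rangle=-\langle L_0\phi\rangle$. With $h=pxe^{V-\theta}$ and $\lambda\langle e^{V-\theta}\rangle=r$, this yields $k(0)=\langle L_0h\rangle=\kappa$, as defined in Eq. (10). Integration by parts then gives, on $\operatorname{Re}s\ge0$,
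$$
G=\frac\kappa s+\frac{k'(0)}{s^2}+O(|s|^{-3}),\qquad \chi_V=\frac{\ell\langle V\rangle}{\lambda s}+O(|s|^{-2}).\tag{s10}
$$
In particular, $\chi_V$ has finitely many imaginary zeros.

If $\kappa\ne0$, choose $s$ with $s^2=-\beta\kappa$ and $\operatorname{Re}s\ge0$. Then $\Delta(s)=O(1)$, so $|\hat a(s)|\ge c\sqrt\beta$. If $\kappa=0$, the choice $s=\beta^{1/3}$ gives $|\hat a(s)|\ge c\beta^{1/3}$. In both cases the maximum principle and (s9) give $\max_\omega S_v\to\infty$.

**Weak drive.** Changing the kick rates is a bounded perturbation of $L$. So (H1) persists, and the stationary law and $\chi$ vary smoothly. The Jacobian of the fixed-point equation is the transpose of $1-\chi(0)$, which is invertible by stability. The implicit function theorem continues the state to small $\nu_e$. Its stability persists, and its spectra vary continuously, uniformly in $\omega$. This proves Result 4.

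## S5 Shape of the Up-state peak

**Zero leak.** For $\ell=0$,
$$
\rho(y)=\frac{\lambda}{\lambda+y}\,e^{-\theta y/(\lambda+y)},\qquad r=\frac\lambda{1+\theta}.
$$
The fixed-point equation becomes $npu=1+\theta$. As $\lambda$ grows, $u$ decreases strictly from 1 to 0, so there is exactly one solution.

Here $W_y'/W_y(\theta)=(y/\lambda)f_y$, and $e^{-yt}f_y(V_t)$ is a martingale up to $t_1$. Eq. (s5) then gives $\Phi(s,y)=(y+s)[\rho(y)-\rho(y+s)]/(\lambda s)$. Use the identity $(1-qu)(1-q\tilde U)[\rho(\gamma)-\rho(s+\gamma)]=p(\tilde U-u)$ in Eq. (6) to obtain
$$
G(s)=\frac\gamma u\,\frac{U(s+\gamma)-u}{s}.\tag{s11}
$$
When $p\to0$ at fixed $np$, one has $pr\to\kappa$ and $U(y)\to y/(y+\kappa)$. This gives the two-variable limit quoted in the main text.

**Positivity.** For $\omega>0$, Eq. (s11) gives
$$
\operatorname{Re}G(i\omega)=-\frac{\gamma p\,\operatorname{Im}\rho(\gamma+i\omega)}{u\,\omega\,|1-q\rho(\gamma+i\omega)|^2}.
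$$
Put $\tan\varphi=\omega/(\lambda+\gamma)$. For $\theta\le4$,
$$
0<-\arg\rho(\gamma+i\omega)=\varphi+\frac{\theta\lambda}{2(\lambda+\gamma)}\sin2\varphi\le\varphi+2\sin2\varphi<3 .
$$
The last step holds because the maximum occurs at $\cos2\varphi=-1/4$, where $\varphi<1$. Since $3<\pi$, we have $\operatorname{Re}G(i\omega)>0$.

Moreover $G(0)=\gamma U'(\gamma)/u>0$, and $\omega^2\operatorname{Re}G(i\omega)\to-k'(0)=\gamma p\lambda e^{-\theta}/u>0$. Therefore
$$
\operatorname{Re}G(i\omega)\ge c/(1+\omega^2).\tag{s12}
$$

**Small leak.** Finite-time expectations of continuous functions are jointly continuous in $\lambda>0$ and $\ell\ge0$, because almost surely no kick lands exactly on the threshold. The constants in (H1) are locally uniform. Hence $k$ and its derivatives are continuous in $(\lambda,\ell)$, with uniform exponential bounds.

The fixed point persists for small $\ell$, since $G(0)>0$, and $\kappa$ stays positive. The bound (s12) persists on bounded intervals by continuity, and for large $\omega$ by (s10). Since $\operatorname{Re}G$ is harmonic and vanishes at infinity, it is positive on the closed right half-plane. So $\operatorname{Re}\Delta>0$ there for every $\beta$.

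**Line shape.** Put $\zeta=-k'(0)/\kappa>0$. By (s10),
$$
\Delta(i\omega)=i\Big(\omega-\frac{\omega_0^2}\omega\Big)+\frac{\beta\kappa\zeta}{\omega^2}+O(\beta/\omega^3).
$$
For bounded $\omega-\omega_0$, this equals $2i(\omega-\omega_0)+\zeta+o(1)$. At these frequencies $\psi$ and $(s-L)^{-1}V$ are $O(1/\omega)$. Each spectrum is therefore $|\hat a|^2(D+o(1))+o(1)$, with $\hat a=\beta/\Delta$ for the current and $\hat a=\beta\chi_V/\Delta$ for the potential. With (s10), this gives Eq. (11) near $\omega_0$.

Elsewhere we use $S\le C(1+|\hat a|^2)$ and $|\chi_V|\le C/(1+\omega)$. Fix a large $K$. Then:

- for $\omega\le K$, Eq. (s12) gives $|\Delta|\ge c\beta$;
- for $K\le\omega\le\omega_0/2$, we have $|\Delta|\ge\beta\kappa/(2\omega)$;
- for $\omega\ge\omega_0/2$, we have $|\Delta|\ge|\omega-\omega_0|-o(1)$.

So $S_\nu/\beta^2$ and $S_v/\beta$ are at most $C|\omega-\omega_0|^{-2}+o(1)$ when $|\omega-\omega_0|\ge1$. This makes Eq. (11) uniform in $\omega$.

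Finally, $\lambda=\nu=r\mathbb E[m]$ gives $D=r\mathbb E[m(m-1)]=rn(n-1)p^2u_2$, with averages over spikes. The limits as $\ell\to0$ follow from $u\to(1+\theta)/(np)$ and the value of $k'(0)$ above. This proves Result 5.
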